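\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lin}{lin}

\title{Short proofs of the information bounds for indirect models and L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trabs stated a convolution theorem for regular indirect models and deduced an information bound for the jump measure of a L\'evy process observed at low frequency. We give short, self-contained proofs of both results. The first is read off from one identity for characteristic functions. For the second we perturb the process only by adding jumps, after which Mecke's equation, dominated convergence and Plancherel's theorem suffice. Each of the original statements needs a condition on the tangent set. We supply these conditions and show by counterexamples that they cannot be omitted.
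\end{abstract}

\section{Introduction}

When a functional in an inverse problem can be estimated at the parametric rate, the difficulty of the problem shows in the smallest possible asymptotic variance. Building on H\'ajek \cite{Hajek} and van der Vaart \cite{vdV91}, Trabs \cite[Thm.~2.7]{Trabs} expressed this variance through the adjoint of a score operator. His main application \cite[Thm.~4.11]{Trabs} is the distribution function of the jump measure of a discretely observed L\'evy process. There the bound is the asymptotic covariance of the estimator of Nickl and Rei{\ss} \cite{NR}.

In \cite{Trabs} the abstract theorem is reduced to the convolution theorem of \cite[Thm.~3.11.2]{vdVW}. The application then needs Liese's estimates for distances between infinitely divisible laws, an approximation of unbounded directions, a closed graph argument, and Fourier multipliers on Besov spaces. Nickl and S\"ohl \cite{NS} found a more direct route for periodic compound Poisson processes whose jump density is bounded away from zero. It inverts the score operator by a convolution series that requires finite jump activity.

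The proof below uses none of these tools and assumes no convolution theorem. It rests on three observations.
\begin{enumerate}
\item One identity, \eqref{eqKey}, gives both the range condition and the convolution structure, for every convex tangent set containing the origin.
\item Hence it is enough to \emph{add} jumps. The perturbed likelihood is then a series of nonnegative terms, and dominated convergence differentiates it.
\item The exponential $e^{iuY}$ of an increment is a product over its jumps. Expanding the product shows that the scores span a dense subspace, so the score operator never has to be inverted.
\end{enumerate}

The analytic continuation behind (1) is Bickel's idea; see \cite{BKRW,DW}, and \cite{JO} for a survey of the known proofs. For a finite-dimensional linear tangent space our argument is his, and we claim no improvement in that case. In general it saves the construction of orthonormal submodels, a separate treatment of cones (cf.~\cite[Thm.~25.20]{vdV98}), and a separate proof that the range condition is necessary (cf.~\cite{vdV91}). The larger saving is in the L\'evy model. The expansion used in (2) and (3) comes from the perturbation theory of Poisson processes \cite{MZ,LP11,Last}. Treating the increment as a function of the full path is suggested in \cite[Rem.~4.2]{Trabs}. A result related to (3), for laws with a Gaussian part, is attributed to Klaassen and Veerman in \cite[Sect.~3.3]{NR}. The representation of the influence function in Section~\ref{secProofInfl} and the bound \eqref{eqDensity} are from \cite{NR}; we obtain them without Besov spaces.

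Two corrections to \cite{Trabs} are necessary. First, the abstract theorem is stated there for arbitrary tangent sets, and is false in that generality (Example~\ref{exConvex}). We prove it for convex tangent sets containing $0$, which covers every example in \cite{Trabs}. Second, the L\'evy bound can fail if regularity is required only along the paths used in \cite{Trabs} (Example~\ref{exSupport}). We prove it for those paths when $\nu*\nu\ll\nu$, where $\nu$ is the jump measure. We also prove it with no further condition on $\nu$ for estimators that are regular in the usual sense, along all differentiable paths in the model.

Section~\ref{secLAN} contains the abstract theorem and Section~\ref{secLevy} the L\'evy model. Three proofs are deferred to Section~\ref{secProofs}. The deconvolution example and the Banach space extension in \cite{Trabs} are not discussed.

\section{Regular indirect models}\label{secLAN}

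\subsection{Setting}

Fix experiments $(\mathcal X_n,\mathcal A_n,P_{n,\vartheta}:\vartheta\in\Theta)$, a point $\vartheta$, a rate $r_n\downarrow0$ and a parameter $\chi:\Theta\to\R^d$. A \emph{tangent set} $\dot\Theta$ is a subset of a real vector space, each element $b$ of which comes with a path $s\mapsto\vartheta_s$ in $\Theta$ starting at $\vartheta$. Write $P_n=P_{n,\vartheta}$ and $P_{n,b}=P_{n,\vartheta_{r_n}}$, and let $\ell_{n,b}$ be the $P_n$-density of the absolutely continuous part of $P_{n,b}$.

Let $H$ be a real Hilbert space, and let $A:\lin\dot\Theta\to H$ and $\dot\chi:\lin\dot\Theta\to\R^d$ be linear. We consider the following conditions, each for all $b\in\dot\Theta$:
\begin{gather}
\log\ell_{n,b}=G_n(Ab)-\tfrac12\|Ab\|^2+o_{P_n}(1),\label{eqLAN}\\
r_n^{-1}\big(\chi(\vartheta_{r_n})-\chi(\vartheta)\big)\to\dot\chi b,\label{eqDiff}\\
r_n^{-1}\big(T_n-\chi(\vartheta_{r_n})\big)\Rightarrow L\quad\text{under }P_{n,b}.\label{eqReg}
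\end{gather}
Here $(G_n(h))_{h\in\ran A}$ is one process, the same for all $b$. Under $P_n$ its finite-dimensional distributions converge to those of a centred Gaussian process $G$ with $\E[G(h)G(h')]=\langle h,h'\rangle$. An estimator $T_n$ is \emph{regular} if \eqref{eqReg} holds with a law $L$ that does not depend on $b$.

\begin{definition}[cf.~\cite{Trabs}]
Let $\dot\Theta$ lie in a Hilbert space. The model is a \emph{locally regular indirect model} if \eqref{eqLAN} holds with continuous $A$. The parameter is \emph{pathwise differentiable} if $s^{-1}(\chi(\vartheta_s)-\chi(\vartheta))\to\dot\chi b$ with continuous $\dot\chi$. Then $\dot\chi^{(j)}=\langle\tilde\chi^{(j)},\cdot\,\rangle$ for gradients $\tilde\chi^{(j)}\in\overline{\lin}\,\dot\Theta$. The parameter is \emph{regular} if $\dot\chi=\dot\psi\circ A$ for a continuous linear map $\dot\psi:H\to\R^d$. The representers in $\overline{\ran}\,A$ of the coordinates of $\dot\psi|_{\ran A}$ form the \emph{efficient influence function}.
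\end{definition}

\subsection{The convolution theorem}

The essential step needs no topology on the tangent set.

\begin{proposition}\label{propConv}
Let $\dot\Theta$ be convex with $0\in\dot\Theta$, and assume \eqref{eqLAN}--\eqref{eqReg}. Then there are $\psi^{(1)},\dots,\psi^{(d)}\in\overline{\ran}\,A$ with $\dot\chi^{(j)}=\langle\psi^{(j)},A\,\cdot\,\rangle$. Moreover $L=\mathcal N(0,\Sigma)*M$ for a probability measure $M$, where $\Sigma_{jl}=\langle\psi^{(j)},\psi^{(l)}\rangle$.
\end{proposition}

\begin{proof}
Put $S_n=r_n^{-1}(T_n-\chi(\vartheta))$, so that $S_n-\dot\chi b\Rightarrow L$ under $P_{n,b}$. Since $\ell_{n,0}\to1$ in probability, $P_n(B)\le P_{n,0}(B)+o(1)$ uniformly in $B$. Thus $S_n$ is tight under $P_n$.

Fix $b_1,\dots,b_k\in\dot\Theta$ and write $b_a=\sum_ja_jb_j$ for $a\in\R^k$. Along a subsequence, $(S_n,(G_n(Ab_j))_j)\Rightarrow(S,X)$ under $P_n$, with $X$ Gaussian. Let $a$ lie in the simplex $\{a_j\ge0,\ \sum_ja_j\le1\}$, so that $b_a\in\dot\Theta$. As $G$ is linear, \eqref{eqLAN} gives $(S_n,\ell_{n,b_a})\Rightarrow(S,V)$, where $V=\exp(a^\top X-\frac12\|Ab_a\|^2)$ has mean one. For continuous $f$ with $0\le f\le1$, the portmanteau theorem yields
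\[
\int f(x+\dot\chi b_a)\,L(\mathrm dx)=\lim\E_{P_{n,b_a}}[f(S_n)]\ge\liminf\E_{P_n}[f(S_n)\ell_{n,b_a}]\ge\E[f(S)V].
\]
The same holds for $1-f$, so the two ends are equal. With $\hat L$ the characteristic function of $L$, this means
\[
\E\exp(iu^\top S+a^\top X)=\hat L(u)\exp\big(iu^\top\dot\chi b_a+\tfrac12\|Ab_a\|^2\big).
\]
Both sides extend to entire functions of $a\in\mathbb C^k$, and the simplex has interior points in $\R^k$. We may therefore replace $a$ by $-ia$:
\begin{equation}\label{eqKey}
\E\exp(iu^\top S-ia^\top X)=\hat L(u)\exp\big(u^\top\dot\chi b_a-\tfrac12\|Ab_a\|^2\big),\qquad u\in\R^d,\ a\in\R^k.
\end{equation}

The left side has modulus at most one, and every $c\in\lin\dot\Theta$ has the form $b_a$ for suitable $b_1,\dots,b_k$. Take $u=\varepsilon e_j$, with $\varepsilon>0$ so small that $\hat L(u)\ne0$. Then \eqref{eqKey} shows that $\dot\chi^{(j)}$ is bounded on $\{c:\|Ac\|\le1\}$. So $\dot\chi^{(j)}c$ is a bounded linear functional of $Ac$, and Riesz' theorem provides $\psi^{(j)}$.

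Next take $c_1,\dots,c_d\in\lin\dot\Theta$, and choose $b_1,\dots,b_k$ and a linear map $u\mapsto a$ such that $b_a=\sum_ju_jc_j$. The left side of \eqref{eqKey} is then a characteristic function in $u$. As $Ac_j\to\psi^{(j)}$, the right side tends pointwise to $\hat L(u)\exp(\frac12u^\top\Sigma u)$. By L\'evy's continuity theorem this is the characteristic function of some $M$.
\end{proof}

\begin{theorem}\label{thmScore}
In a locally regular indirect model, a pathwise differentiable parameter is regular if and only if every $\tilde\chi^{(j)}$ lies in the range of the adjoint $A^\star:H\to\overline{\lin}\,\dot\Theta$. The efficient influence function is then $\psi^{(j)}=(A^\star)^\dagger\tilde\chi^{(j)}$, where $\dagger$ denotes the Moore--Penrose pseudoinverse.

If $\dot\Theta$ is convex and contains $0$, then the existence of a regular estimator implies this range condition. The limit law of every regular estimator is $\mathcal N(0,\Sigma)*M$ for some probability measure $M$, where
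\[
\Sigma_{jl}=\big\langle(A^\star)^\dagger\tilde\chi^{(j)},(A^\star)^\dagger\tilde\chi^{(l)}\big\rangle .
\]
\end{theorem}

\begin{proof}
The relation $\dot\chi^{(j)}=\langle\psi,A\,\cdot\,\rangle$ is the equation $A^\star\psi=\tilde\chi^{(j)}$. Its solutions, if any, form a coset of $\ker A^\star=(\ran A)^\perp$. Exactly one of them lies in $\overline{\ran}\,A$, and this one is $(A^\star)^\dagger\tilde\chi^{(j)}$ by definition. The rest is Proposition~\ref{propConv}.
\end{proof}

\begin{example}[Convexity cannot be omitted]\label{exConvex}
Let $p=\mathcal N(0,1)((\frac12,\infty))$ and $\kappa=p/(1-p)$. Observe $X_n\sim\mathcal N(\vartheta,r_n^2)$ and an independent variable $K$ that equals $k\ge0$ with probability $(1-\kappa)\kappa^k$. Take $\chi(\vartheta)=\vartheta$ and, at $\vartheta=0$, the tangent set $\{0,1\}$ with paths $\vartheta_s=sb$. Then $A=\mathrm{Id}$ and $\Sigma=1$. Put $T_n=r_n(1+K)$ if $X_n>r_n/2$, and $T_n=-r_nK$ otherwise. For both values of $b$, the variable $T_n/r_n-b$ has mass $(1-p)(1-\kappa)\kappa^{|k|}$ at each $k\in\mathbb Z$. So $T_n$ is regular, but its limit law is discrete and has no Gaussian factor.
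\end{example}

\section{Application to L\'evy processes}\label{secLevy}

\subsection{Setting and regularity}

We observe $n$ independent increments, over time steps of length $\Delta$, of a L\'evy process of finite variation. Their law $P=P_\nu$ has characteristic function
\[
\varphi(u)=\exp\Big(i\Delta\gamma u+\Delta\int(e^{iux}-1)\,\nu(\mathrm dx)\Big).
\]
The drift $\gamma$ is known, and $\Theta$ consists of all jump measures with $\int(1\wedge|x|)\dd\nu<\infty$. The rate is $r_n=n^{-1/2}$, and the true $\nu$ is assumed to have a Lebesgue density. Subtracting $\Delta\gamma$ from the data and replacing $\nu$ by $\Delta\nu$ only multiplies linear functionals of $\nu$ by $\Delta$. So, except in the statement of Theorem~\ref{thmLevy}, we take $\Delta=1$ and $\gamma=0$. An increment is then $Y=\sum_jX_j$, where $(X_j)$ is a Poisson process with intensity $\nu$.

Let $\cR$ be the convex cone of finite measures $\rho$ with a Lebesgue density such that $P*\rho$ has a $P$-density in $L^2(P)$. Let $L_0^2(P)$ be the space of centred functions in $L^2(P)$. Define
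\[
\cR_0=\{b\nu:0\le b\in L^1(\nu)\cap L^2(\nu)\},\qquad
A\rho=\frac{\mathrm d(P*\rho)}{\mathrm dP}-\rho(\R)\in L_0^2(P)\quad(\rho\in\lin\cR).
\]
By Fubini's theorem,
\begin{equation}\label{eqAdj}
\langle g,A\rho\rangle=\int\E[g(Y+x)]\,\rho(\mathrm dx),\qquad g\in L_0^2(P),\ \rho\in\cR .
\end{equation}

\begin{proposition}\label{propReg}
\textup{(i)} If $\rho\in\cR_0$, then $\rho^{*k}\in\cR$ for all $k\ge1$. In particular $\cR_0\subseteq\cR$.

\textup{(ii)} Let $\rho\in\cR$, and let measures $0\le\rho_s\le s\rho$ satisfy $\rho_s(\R)/s\to\rho(\R)$ as $s\downarrow0$. Then $P_{\nu+\rho_s}\ll P$ and
\begin{equation}\label{eqDQM}
s^{-1}\Big(\sqrt{\mathrm dP_{\nu+\rho_s}/\mathrm dP}-1\Big)\to\tfrac12A\rho\quad\text{in }L^2(P).
\end{equation}
\end{proposition}

The proof is in Section~\ref{secProofReg}. Part (ii) applies to the following two families of paths. Call an estimator
\begin{itemize}
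\item \emph{$\cR$-regular} if it is regular along $\nu+s\rho$ for $\rho\in\cR$;
\item \emph{$\cR_0$-regular} if it is regular along $\nu+\tanh(sb)\nu$ for $b\nu\in\cR_0$.
\end{itemize}
An estimator that is regular along all Hellinger differentiable paths in $\Theta$ has both properties. The paths in \cite{Trabs} are $(1+\tanh(sb))\nu$ with $b\in L^1(\nu)\cap L^2(\nu)$ of arbitrary sign. Regularity in the sense of \cite{Trabs} therefore implies $\cR_0$-regularity.

\begin{lemma}\label{lemDense}
The space $A(\lin\cR)$ is dense in $L_0^2(P)$. If $\nu*\nu\ll\nu$, so is $A(\lin\cR_0)$.
\end{lemma}

This is proved in Section~\ref{secProofDense}. The condition $\nu*\nu\ll\nu$ holds, for instance, if $\nu$ is equivalent to Lebesgue measure on $\R$ or on $(0,\infty)$, as for the gamma process. The information bound now only requires a solution of
\begin{equation}\label{eqInfl}
g\in L_0^2(P),\qquad\E[g(Y+x)]=\zeta(x)\quad\text{for Lebesgue-a.e. }x.
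\end{equation}

\begin{proposition}\label{propBound}
Let $\zeta^{(1)},\dots,\zeta^{(d)}\in L^1(\nu)$ be bounded, and let $g^{(j)}$ solve \eqref{eqInfl} for $\zeta^{(j)}$. Let $T_n$ estimate $\chi(\nu)=(\int\zeta^{(j)}\dd\nu)_j$. Suppose that $T_n$ is $\cR$-regular, or that it is $\cR_0$-regular and $\nu*\nu\ll\nu$. Then its limit law is $\mathcal N(0,\Sigma)*M$ with $\Sigma_{jl}=\int g^{(j)}g^{(l)}\dd P$.

For an $\cR_0$-regular estimator and arbitrary $\nu$, the same holds with each $g^{(j)}$ replaced by its orthogonal projection onto the closure of $A(\lin\cR_0)$.
\end{proposition}

\begin{proof}
Take $\dot\Theta=\cR$ or $\dot\Theta=\cR_0$. Differentiability in the sense of \eqref{eqDQM} implies \eqref{eqLAN} with $H=L_0^2(P)$ and $G_n(h)=n^{-1/2}\sum_{i\le n}h(Y_i)$; this is the standard expansion \cite[Lem.~25.14]{vdV98}. Since $\rho_s/s\to\rho$ in total variation, \eqref{eqDiff} holds with
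\[
\dot\chi^{(j)}\rho=\int\zeta^{(j)}\dd\rho=\langle g^{(j)},A\rho\rangle,
\]
by \eqref{eqAdj} and \eqref{eqInfl}. Hence $\psi^{(j)}$ in Proposition~\ref{propConv} is the projection of $g^{(j)}$ onto the closure of $A(\lin\dot\Theta)$. In the first two cases it equals $g^{(j)}$ by Lemma~\ref{lemDense}.
\end{proof}

\subsection{Compound Poisson processes}

If $\nu$ is finite, the signed measure $\pi=e^{\nu(\R)}\sum_{k\ge0}(-1)^k\nu^{*k}/k!$ satisfies $P*\pi=\delta_0$. For bounded $\zeta$ with $\zeta(0)=0$, the bounded function $g(y)=\int\zeta(y+x)\,\pi(\mathrm dx)$ therefore solves \eqref{eqInfl}. With $\zeta=\ind_{(-\infty,t]\setminus\{0\}}$, Proposition~\ref{propBound} gives the bound of \cite[Cor.~4.5]{Trabs}, under the regularity conditions stated in that proposition.

\subsection{Processes with polynomially decaying characteristic function}

Write $\F f(u)=\int e^{iux}f(x)\dd x$, extended to tempered distributions. The following is the hypothesis of \cite[Thm.~4.11]{Trabs}.

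\begin{assumption}\label{ass}
For some $0<\beta<1/2$ we have $|\varphi(u)|\gtrsim(1+|u|)^{-\beta}$. The measure $x\nu$ has a bounded Lebesgue density, and $|\F[x\nu](u)|\lesssim(1+|u|)^{-1}$.
\end{assumption}

Put $\zeta_t=\ind_{[t,\infty)}$ for $t>0$ and $\zeta_t=\ind_{(-\infty,t]}$ for $t<0$.

\begin{proposition}\label{propInfl}
Under Assumption~\ref{ass}, for $t\ne0$ the distribution $g_t=\F^{-1}[1/\varphi(-\,\cdot)]*\zeta_t$ is a function that is continuous outside $\{t\}$. It solves \eqref{eqInfl} for $\zeta_t$.
\end{proposition}

The proof is in Section~\ref{secProofInfl}. Combining it with Proposition~\ref{propBound} and undoing the normalization, we obtain the information bound.

\begin{theorem}\label{thmLevy}
Grant Assumption~\ref{ass}, and let $T_n$ estimate $(\int\zeta_{t_j}\dd\nu)_{j\le d}$, where $t_1,\dots,t_d\ne0$. Suppose that $T_n$ is $\cR$-regular, or that it is $\cR_0$-regular and $\nu*\nu\ll\nu$. Then its limit law is $\mathcal N(0,\Sigma)*M$ for some probability measure $M$, where
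\[
\Sigma_{jl}=\frac1{\Delta^2}\int\Big(\F^{-1}\Big[\frac1{\varphi(-\,\cdot)}\Big]*\zeta_{t_j}\Big)\Big(\F^{-1}\Big[\frac1{\varphi(-\,\cdot)}\Big]*\zeta_{t_l}\Big)\dd P .
\]
\end{theorem}

\begin{example}[The condition $\nu*\nu\ll\nu$ cannot be omitted]\label{exSupport}
Let $\nu(\mathrm dx)=(4x)^{-1}\ind_{(0,1]}(x)\dd x$. Then $x\nu$ has density $\frac14\ind_{(0,1]}$, and
\[
-\log|\varphi(u)|=\frac14\int_0^{|u|}\frac{1-\cos y}{y}\dd y\le\frac14\log(1+|u|)+C .
\]
So Assumption~\ref{ass} holds. The functional $\nu([2,\infty))$ vanishes along every path $(1+\tanh(sb))\nu$. Hence $T_n=0$ is regular in the sense of \cite{Trabs}, with limit law $\delta_0$. But $\rho=(x\nu)^{*3}\in\cR$ satisfies $\langle g_2,A\rho\rangle=\rho([2,\infty))>0$, so $\Sigma=\|g_2\|^2>0$. Here $g_2$ is orthogonal to $A\cR_0$. Thus the adjoint score operator of \cite{Trabs} need not be injective, contrary to Remark~4.7 there.
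\end{example}

\section{Remaining proofs}\label{secProofs}

We use the multivariate Mecke equation \cite[Thm.~4.4]{LP17} in the following form. For Borel functions $f,g\ge0$ and $k\ge1$,
\begin{equation}\label{eqMecke}
\E\Big[g(Y)\sum_{j_1,\dots,j_k\text{ distinct}}f(X_{j_1})\cdots f(X_{j_k})\Big]=\int g\dd\big(P*(f\nu)^{*k}\big).
\end{equation}
For $f\in L^1(\nu)$ put $Z_f=\prod_j(1+f(X_j))$. Multiplying out the product and applying \eqref{eqMecke} gives, for $f,g\ge0$,
\begin{equation}\label{eqExp}
\E[g(Y)Z_f]=\sum_{k\ge0}\frac1{k!}\int g\dd\big(P*(f\nu)^{*k}\big).
\end{equation}
In particular $\E[Z_f]=\exp\int f\dd\nu$. Since $Z_f^2=Z_{2f+f^2}$, the variable $Z_f$ is square integrable if also $f\in L^2(\nu)$. Consequently \eqref{eqExp} holds, with absolute convergence, for all $g\in L^2(P)$ and all complex $f\in L^1(\nu)\cap L^2(\nu)$.

\subsection{Proof of Proposition~\ref{propReg}}\label{secProofReg}

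(i) Let $\rho=b\nu$. By \eqref{eqExp}, the measure $P*\rho^{*k}/k!$ is bounded above by the measure with $P$-density $\E[Z_b\mid Y=\cdot\,]$. This density lies in $L^2(P)$.

(ii) From $P*\rho\ll P$ we get $P*\rho^{*k}\ll P$ by induction. Let $p$, $p_s$ and $R$ be the $P$-densities of $P*\rho$, $P*\rho_s$ and $P*\sum_{k\ge2}\rho^{*k}/k!$. Then $p\in L^2(P)$ and $R\in L^1(P)$. Since $P_{\nu+\rho_s}=e^{-\rho_s(\R)}\sum_{k\ge0}P*\rho_s^{*k}/k!$, we have for $s\le1$
\[
\frac{\mathrm dP_{\nu+\rho_s}}{\mathrm dP}=e^{-\rho_s(\R)}(1+p_s+R_s),\qquad0\le p_s\le sp,\quad0\le R_s\le s^2R .
\]
Moreover $\int|p-p_s/s|\dd P=\rho(\R)-\rho_s(\R)/s\to0$. So $s^{-1}(\sqrt{1+p_s+R_s}-1)$ tends to $p/2$ in probability. It lies between $0$ and $p+\sqrt R\in L^2(P)$, and hence converges in $L^2(P)$. Multiplying the square root by $e^{-\rho_s(\R)/2}=1-s\rho(\R)/2+o(s)$ gives \eqref{eqDQM}.\qed

\subsection{Proof of Lemma~\ref{lemDense}}\label{secProofDense}

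Let $g\in L_0^2(P)$ be orthogonal to $A\rho$ for all $\rho$ in the cone in question, and put $h(x)=\E[g(Y+x)]$. Both cones are closed under restriction to Borel sets. By \eqref{eqAdj}, $h$ therefore vanishes $\rho$-a.e.\ for each $\rho$ in the cone.

Let $\mu=(1\wedge|x|)\nu\in\cR_0$. Then $h=0$ holds $\mu^{*k}$-a.e.\ for all $k\ge1$. For $\cR$ this follows from $\mu^{*k}\in\cR$. For $\cR_0$ it follows from $\mu^{*k}\ll\mu$, which $\nu*\nu\ll\nu$ implies by induction. Also $h(0)=0$.

Now take $f(x)=e^{iux}-1$. Then $|f(x)|\le(2+|u|)(1\wedge|x|)$ and $Z_f=e^{iuY}$, so \eqref{eqExp} gives
\[
\E[g(Y)e^{iuY}]=\sum_{k\ge0}\frac1{k!}\int h\dd(f\nu)^{*k}=0\qquad\text{for all }u\in\R .
\]
By uniqueness of Fourier transforms, $g=0$ $P$-a.e.\qed

\subsection{Proof of Proposition~\ref{propInfl}}\label{secProofInfl}

\emph{Step 1: the function $g_t$.} The exponent $\int(e^{iux}-1)\,\nu(\mathrm dx)$ has distributional derivative $i\F[x\nu]$, as one sees by restricting $\nu$ to $[-r,r]$ and letting $r\to\infty$. Hence
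\[
m(u)=\frac1{(1-iu)\varphi(-u)}
\]
is locally Lipschitz, with $|m(u)|\lesssim(1+|u|)^{\beta-1}$ and $|m'(u)|\lesssim(1+|u|)^{\beta-2}$. Since $\beta<1/2$, we have $m\in L^2(\R)$ and $m'\in L^1(\R)\cap L^2(\R)$. So the real function $q=\F^{-1}m$ is square integrable, and $xq(x)$ is square integrable, bounded and continuous. By the Cauchy--Schwarz inequality $q\in L^1(\R)$, and $\int q=m(0)=1$. Put
\[
Q(y)=q(y)+\int_{-\infty}^yq(z)\dd z .
\]
This function is locally square integrable. Outside any neighbourhood of $0$ it is bounded and continuous. Since $\F^{-1}[1/\varphi(-\,\cdot)]=q+q'$ and $\zeta_t'=\pm\delta_t$, we find
\[
g_t=Q(\cdot-t)\quad(t>0),\qquad g_t=1-Q(\cdot-t)\quad(t<0).
\]
The integrable function $x\mapsto\E[q(Y+x)]$ has Fourier transform $\varphi(-u)m(u)=(1-iu)^{-1}$, so it equals $e^{-x}\ind_{[0,\infty)}(x)$ a.e. Adding its primitive gives $\E[Q(Y+x)]=\ind_{[0,\infty)}(x)$ a.e. Thus $\E[g_t(Y+x)]=\zeta_t(x)$ a.e.

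\emph{Step 2: $g_t\in L_0^2(P)$.} For Borel $w\ge0$, the inequality $|Y|\le\sum_j|X_j|$ and \eqref{eqMecke} with $k=1$ give
\begin{equation}\label{eqDensity}
\E[|Y|\,w(Y)]\le\int\E[w(Y+x)]\,|x|\,\nu(\mathrm dx)\le\|x\nu\|_\infty\int w(y)\dd y .
\end{equation}
So $P$ has a density bounded by $\|x\nu\|_\infty/|y|$ on $\R\setminus\{0\}$. If $|x|\le|t|/2$ and $|Y+x-t|<|t|/4$, then $|Y|>|t|/4$. Therefore
\[
\sup_{|x|\le|t|/2}\E[Q(Y+x-t)^2]\le\sup_{|z|\ge|t|/4}Q(z)^2+\frac{4\|x\nu\|_\infty}{|t|}\int_{|z|<|t|/4}Q(z)^2\dd z<\infty .
\]
Hence $g_t\in L^2(P)$, and the variables $g_t(Y+x)$, $|x|\le|t|/2$, are uniformly integrable. They tend to $g_t(Y)$ almost surely as $x\to0$, because $P(\{t\})=0$. By Step~1 their means vanish for almost all small $x$. So $\E[g_t(Y)]=0$.\qed

\end{document}
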